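# Boundary and corner corrections to the Wilson loop of the confining string beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansion of the rectangular Wilson loop in inverse powers of its size, in the effective string theory of the confining flux tube. It was known completely through third order, where the first boundary coupling $b_2$ appears. We obtain it in closed form through fifth order in any dimension, and through sixth order in three dimensions. The fourth-order term contains one new coupling, localized at the corners, and is insensitive to the Polchinski–Strominger interaction. The fifth-order term is the first to probe the non-linear Lorentz completion of the boundary action. On a square loop it is fixed by $b_2$ and the string tension. The derivation rests on a statement valid at every order. Given the open string Hamiltonian and the lower orders of the boundary state, the symmetry between the two sides of the loop leaves undetermined only a modular form of weight divisible by four. These forms are exactly the contributions of corner operators.

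## 1. Introduction

In a confining gauge theory a large Wilson loop is dominated by the surface swept out by a flux tube. In $d$ space-time dimensions the only light modes of this surface are its $D=d-2$ transverse displacements $X$. Their fluctuations give corrections to the area law which can be computed without solving the gauge theory [1].

Lorentz symmetry acts non-linearly on $X$, and as a result these corrections depend on few parameters. The bulk action agrees to high order with the Nambu–Goto action of tension $\sigma$ [2–5]. For $d>3$ the first bulk deviation from the Nambu–Goto spectrum is the universal Polchinski–Strominger term [6], proportional to $d-26$. For $d=3$ it is a term with a free coefficient $\gamma_3$ [7].

An open string also has a boundary action, which begins with a four-derivative term of coefficient $b_2$ [8]. Billó, Caselle, Gliozzi, Meineri and Pellegrini [9] found the Lorentz completion of this term and of the next ones. They computed its leading effect on the Wilson loop and observed it in the $\mathbb Z_2$ gauge model. Other work on boundary terms has dealt mainly with the spectrum and with Polyakov loop correlators [10–14].

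For a rectangle of sides $L$ and $R$ we write $W\propto e^{-\sigma LR-\mu(L+R)}Z$, with

$$
Z=Z_0\,(1+w_2+w_3+\dots),\qquad Z_0=\left(\frac{\eta(\tau)}{\sqrt R}\right)^{-D/2},\qquad \tau=iu,\quad u=\frac LR . \tag{1.1}
$$

The term $w_k$, which we call of order $k$, is homogeneous of degree $-k$ in the sides, up to possible logarithms. The two-loop term $w_2$ is due to Dietz and Filk [15], with a correction given in [16]; it was extended to triangles in [17]. The term $w_3$ is the result of [9]. A three-loop Nambu–Goto term was proposed in [16] on the basis of an operator ansatz, while Lohmayer and Neuberger [18] remarked that corner corrections had not been studied. We know of no complete result beyond $w_3$.

In this paper we determine $w_4$ and $w_5$ for all $d$, and $w_6$ for $d=3$. In terms of the Eisenstein series $E_k$, let

$$
\mathcal E_k=\frac{E_k(iL/R)}{R^k},\qquad \mathcal H=\frac{E_2(iL/R)}{R}+\frac{E_2(iR/L)}{L}.
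$$

Under $L\leftrightarrow R$ the functions $\mathcal E_4$ and $\mathcal H$ are even, and $\mathcal E_6$ is odd. Our result, to the orders just stated, is

$$
Z=U\left[Z_0\,e^{F_3+F_4+F_5+F_6}\right],\qquad U=\exp\left(-\frac{\partial_L\partial_R}{2\sigma}\right), \tag{1.2}
$$

where

$$
\begin{aligned}
F_3&=\frac{D\pi^3b_2}{60}(L+R)\,\mathcal E_4 ,\qquad\qquad F_4=\kappa\,\mathcal E_4,\\
F_5&=\frac{D\pi^5b_4}{126}(L-R)\,\mathcal E_6-\frac{D\pi^4b_2}{960\,\sigma}\Big[(5D-8)\,\mathcal H\,\mathcal E_4+4(D-2)(L-R)\,\mathcal E_6\Big],\\
F_6&=\frac{\pi^5b_2^2}{63}(L+R)(\partial_L-\partial_R)\,\mathcal E_6+\frac{\gamma_3}{\sigma^3}\left[\frac{\pi^6LR}{1800}\,\mathcal E_4^2+\frac{2\pi^5}{63}(L\partial_L-R\partial_R)\,\mathcal E_6\right].
\end{aligned}\tag{1.3}
$$

Here $b_4$ is the next boundary coupling and $\kappa$ is a corner coupling. The term $F_3$ is the result of [9], rewritten with the modular transformation of $E_4$.

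Several ideas that we use come from elsewhere. The operator $U$ is the $T\bar T$ flow on a rectangle, and $UZ_0$ is one of Cardy's deformed modular forms [19]. Separating this flow from the other interactions of a flux tube was proposed in [20]. Modular uniqueness arguments were applied to rectangles by Kleban and Zagier [21], and order by order to the torus in [22]. We do not assume that the string is a $T\bar T$ deformation or that it is integrable. We use $U$ to build a candidate, and then show that the candidate is the Wilson loop.

All expansions are understood as asymptotic series of the effective theory. We assume that $X$ is the only massless field, and that the gauge theory is invariant under parity and charge conjugation.

## 2. The boundary and corner action

We work in the static gauge, with $0\le\xi_0\le L$ and $0\le\xi_1\le R$, and with the canonical field $\phi=\sqrt\sigma X$. A monomial with $m$ derivatives first contributes at order $m-2$ in the bulk, $m-1$ on a side, and $m$ at a corner.

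On the side $\xi_1=0$, the direction in which the string leaves the quark line is the unit vector

$$
\mathbf n=\frac{(1,\partial_1X)}{\sqrt{1+\partial_1X\cdot\partial_1X}} .
$$

The lowest invariant of [9] is the squared velocity of this vector:

$$
S_b=\sigma b_2\int d\xi_0\,(\partial_0\mathbf n)^2=b_2\int d\xi_0\left[(\partial_0\partial_1\phi)^2+O(\phi^4/\sigma)\right]. \tag{2.1}
$$

By the classification of [9], the next invariant begins with $b_4(\partial_0^2\partial_1\phi)^2$ and has order five. All others have order seven or more. The reflection symmetries force every boundary monomial to have an even number of derivatives, so there are no boundary couplings of even order.

We now turn to the corner at $z=\xi_1+i\xi_0=0$. A harmonic field vanishing on both sides has the expansion

$$
\phi=\sum_{j\ge1}c_j\,\mathrm{Im}\,z^{2j},\qquad c_j\propto\partial_0^{2j-1}\partial_1\phi(0).
$$

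Up to the equations of motion, the corner operators are therefore the $O(D)$-invariant polynomials in the $c_j$. Lorentz symmetry does not restrict them, because $c_j$ is the linearization of the transverse part of the covariant vector $\partial_0^{2j-1}\mathbf n$.

The reflection in the diagonal, $z\to i\bar z$, sends $c_j$ to $(-1)^{j+1}c_j$. It multiplies a monomial with an even number of factors and $k$ derivatives by $(-1)^{k/2}$. Hence corner couplings exist only at orders $k=4,8,12,\dots$.

To evaluate them, let $\varsigma$ be the Weierstrass sigma function of the lattice $2R(\mathbb Z+\tau\mathbb Z)$. The Dirichlet Green function of the rectangle is

$$
G(z,z')=-\frac1{2\pi}\log\left|\frac{\varsigma(z-z')\,\varsigma(z+z')}{\varsigma(z-\bar z')\,\varsigma(z+\bar z')}\right|,
\qquad
\log\frac{\varsigma(w)}{w}=-\sum_{l\ge2}\frac{\zeta(2l)}{4^l\,l}\,\mathcal E_{2l}\,w^{2l}.
$$

Subtracting the Green function of the infinite quadrant and expanding gives, for each transverse component,

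$$
\langle c_ic_j\rangle=-\frac{2\zeta(2l)}{\pi\,4^l\,l}\binom{2l}{2i}\mathcal E_{2l},\qquad l=i+j . \tag{2.2}
$$

By Wick's theorem a corner operator of order $k$ adds $R^{-k}f(\tau)$ to $w_k$. Here $f$ belongs to the space $M_k$ of modular forms of weight $k$ for $SL(2,\mathbb Z)$.

Conversely, every real form of weight $k\equiv0 \bmod 4$ arises in this way. A basis of $M_k$ is $E_4^pE_6^{2r}$ with $4p+12r=k$. Since $E_8=E_4^2$, the expectation value of $(c_1\cdot c_1)^p(c_1\cdot c_2)^{2r}$ is a polynomial in $\mathcal E_4$ and $\mathcal E_6$. Its highest power of $\mathcal E_6$ is $2r$, and comes from the pairings without a $c_2c_2$ contraction. These all have the same sign, so the map from such operators to the basis is triangular and invertible.

## 3. The exchange of the two sides

Let $L$ be the Euclidean time. The open string has oscillators $a_n$ with momenta $p_n=\pi n/R$, occupation numbers $N_n=a_n^\dagger\cdot a_n$ and level $N=\sum nN_n$. We define

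$$
I_j=\sum_{n\ge1}p_n^j\left(N_n+\tfrac D2\right),
$$

with divergent sums regularized by the zeta function. The free Hamiltonian is $I_1$.

The Wilson loop is a matrix element $Z=\langle B|e^{-LH}|B\rangle$. A unitary transformation, constructed order by order, makes $H$ commute with $N$. Then

$$
H=E(N)+V,\qquad E(N)=\sqrt{\sigma^2R^2+2\pi\sigma\left(N-\tfrac D{24}\right)}-\sigma R=I_1-\frac{I_1^2}{2\sigma R}+\dots, \tag{3.1}
$$

where $E(N)$ is the Nambu–Goto spectrum [23]. The deviation $V=V_3+V_4+\dots$, with $V_k\propto R^{-k-1}$, starts at third order [10]. The boundary state is

$$
|B\rangle=R^{D/8}\big(|B_0\rangle+|B_2\rangle+|B_3\rangle+\dots\big),\qquad |B_0\rangle=e^{-\frac12\sum a_n^\dagger\cdot a_n^\dagger}|0\rangle , \tag{3.2}
$$

with $|B_k\rangle\propto R^{-k}$. The state $|B_0\rangle$ imposes $\phi=0$ [24]. We allow powers of $\log R$ in all the corrections.

The symmetry $\xi_1\to R-\xi_1$, $\phi\to-\phi$ acts as $(-1)^N$, so $|B\rangle$ contains only even levels. Each $w_k$ is therefore a polynomial in $L$ whose coefficients are power series in $q=e^{2\pi i\tau}$. These series converge for $|q|<1$, since each order of perturbation theory is finite for all $L>0$.

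We separate the effect of $V$ by writing

$$
Z=\sum_{N\ \rm even}\rho_N(R)\,e^{-LE(N)}+Y,\qquad Y=\langle B|e^{-LE(N)}\big(e^{-LV}-1\big)|B\rangle . \tag{3.3}
$$

Through order $k$, the term $Y$ involves only $V_3,\dots,V_k$ and $|B_0\rangle,\dots,|B_{k-3}\rangle$. The weights $\rho_N$ involve $|B_k\rangle$, whose direct calculation would be long. The symmetry $Z(L,R)=Z(R,L)$ makes that calculation unnecessary, because of the following uniqueness property.

*Let $Z'$ be a symmetric series with leading term $Z_0$. Suppose that through order $k$ it has the form (3.3), with the same $Y$ as $Z$ and arbitrary weights. If $Z$ and $Z'$ agree below order $k$, then*

$$
w_k-w_k'=R^{-k}f(\tau),\qquad f\in M_k, \tag{3.4}
$$

*and $f=0$ unless $k$ is divisible by four.*

Indeed, $Z-Z'=\sum\delta\rho_N\,e^{-LE(N)}$ through order $k$. At the lowest order at which some $\delta\rho_N$ is non-zero, this is $Z_0$ times a non-zero $q$-series. That order is therefore at least $k$, and $\Delta=w_k-w_k'$ contains no explicit power of $L$. Being symmetric, $\Delta$ has two representations,

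$$
\Delta=R^{-k}\sum_{m=0}^Mf_m(\tau)\log^mR=L^{-k}\sum_{m=0}^M\tilde f_m(-1/\tau)\log^mL, \tag{3.5}
$$

where $f_m$ and $\tilde f_m$ are convergent $q$-series. Suppose $f_M\neq0$. For later use, we first draw the consequences of (3.5) without assuming $\tilde f_m=f_m$.

Since $\log L=\log R+\log(\tau/i)$, the highest logarithm gives $f_M(\tau)=(\tau/i)^{-k}\tilde f_M(-1/\tau)$. The left side is invariant under $\tau\to\tau+1$. The right side transforms with weight $k$ under $-1/\tau\to-1/\tau+1$. These two maps generate $SL(2,\mathbb Z)$, so $f_M\in M_k$.

If $M\ge1$, the next logarithm gives

$$
\frac{f_{M-1}}{f_M}(\tau)+2M\log\eta(\tau)=\frac{\tilde f_{M-1}}{\tilde f_M}(-1/\tau)+2M\log\eta(-1/\tau).
$$

Each of the two generators shifts this function by $i\pi M/6$. This would define a non-zero homomorphism from $SL(2,\mathbb Z)$ to $\mathbb C$, which is impossible because the group is generated by elements of finite order. Thus (3.5) implies $M=0$ and $f_0\in M_k$.

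Finally, the symmetry of $\Delta$ requires $f_0(-1/\tau)=(\tau/i)^kf_0(\tau)$. This is compatible with weight $k$ only if $i^k=1$, which completes the proof.

By Section 2, the freedom left in (3.4) is exactly that of the corner couplings. These do not affect $H$ or the lower orders of $|B\rangle$, so the statement cannot be sharpened.

Symmetric candidates are supplied by the operator $U$. Lagrange's inversion formula gives

$$
U\big[\rho\,e^{-L\varepsilon}\big]=\sum_{n\ge0}\frac{\partial_R^n\big[\varepsilon^n\rho\,e^{-L\varepsilon}\big]}{n!\,(2\sigma)^n}
=\rho(\hat R)\,\frac{d\hat R}{dR}\,e^{-L\varepsilon(\hat R)},\qquad \hat R=R+\frac{\varepsilon(\hat R)}{2\sigma}, \tag{3.6}
$$

for any functions $\rho(R)$ and $\varepsilon(R)$. For $\varepsilon=I_1$ the new energy is $E(N)$. By induction on (3.4), a string with $V=0$ therefore has

$$
Z=U\Big[Z_0\Big(1+\sum_{k=4,8,\dots}R^{-k}f_k(\tau)\Big)\Big],\qquad f_k\in M_k,
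$$

to all orders. For the confining string we must also compute $Y$.

## 4. The Hamiltonian and the boundary state

*Orders three and four.* Aharony and Klinghoffer [10] found

$$
V_3=-\frac{4b_2I_3}{R},\qquad V_4\propto\frac{1}{\sigma^2R^5}\sum_{i<j}\Big(\sum_nn^2J_n^{ij}\Big)^2, \tag{4.1}
$$

where $J_n^{ij}$ generates the rotations of the $n$-th oscillator. The second expression is the level-preserving part of their eq. (2.19). In their oscillators $\alpha_{-n}=\sqrt n\,a_n^\dagger$, that part is proportional to $\sum_{ij}\big(\sum_{m\ne0}m\,\alpha_m^i\alpha_{-m}^j\big)^2$. Its coefficient is proportional to $d-26$ [4, 5].

The operator $V_4$ vanishes for $d=3$. For any $d$ it annihilates $|B_0\rangle$, in which each mode is separately an $O(D)$ singlet.

*Order five.* A connected diagram of order $b_2/\sigma$ has at most four legs, and with four legs it is a tree. The quartic part of $V_5$ can therefore be read off from the classical theory.

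In real time we use conformal coordinates $(t,s)$, with $0\le s\le\hat R$. The Nambu–Goto solutions with fixed ends are [23]

$$
X^0=A^0(t+s)+A^0(t-s),\qquad \vec X=\vec A(t+s)-\vec A(t-s),\qquad A'=\tfrac12\big(1+v^2,\ 1-v^2,\ 2v\big),
$$

where $v$ is a $D$-vector of period $2\hat R$ and zero mean. The transverse field is free in these coordinates. Its normal derivative at $s=0$ is $\chi(t)=2\sqrt\sigma\,v(t)$.

The oscillators of this free field are canonical variables. To see this, rescale the strip to width $\pi$. The symplectic form is then the usual sum over the oscillators of all $d$ coordinates, plus a term pairing the energy with the zero mode of $X^0$. That zero mode is our time, and is held fixed. The longitudinal oscillators drop out because $A^0+A^1$ has none.

Let $\hat E=\sigma\int_0^{2\hat R}v^2dt$ be the energy of the free field. Integrating $A'$ over a period shows that $\hat R=R+\hat E/2\sigma$, and that the motion has period $T=2\hat R+\hat E/\sigma$ in $X^0$. At the end of the string,

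$$
\frac{dX^0}{dt}=1+v^2,\qquad \mathbf n=\frac{(1-v^2,\,2v)}{1+v^2},\qquad
\sigma b_2\Big(\frac{d\mathbf n}{dX^0}\Big)^2dX^0=\frac{b_2\,\dot\chi^2\,dt}{(1+\chi^2/4\sigma)^3}. \tag{4.2}
$$

To first order in $b_2$, the energy shift is minus the boundary Lagrangian averaged over a period. The two ends contribute equally. With a bar denoting the average over $t$,

$$
\delta H=-2b_2\,\frac{2\hat R}{T}\;\overline{\dot\chi^2\,(1+\chi^2/4\sigma)^{-3}} .
$$

Now $\overline{\dot\chi^2}=2I_3(\hat R)/\hat R$ scales as $\hat R^{-4}$, and $2\hat R/T=1-I_1/2\sigma R+\dots$. Expanding, and adding the first-order effect of $b_4$, we obtain

$$
V_5=\frac{4b_4I_5}{R}+\frac{b_2}{\sigma}\left[\frac{10\,I_1I_3}{R^2}+\frac32\,\overline{\dot\chi^2\chi^2}\right],\qquad
\chi=\sum_n\sqrt{\frac{p_n}R}\,\big(a_ne^{-ip_nt}+{\rm h.c.}\big). \tag{4.3}
$$

The first term in the bracket is what factorized scattering [12, 13] would give. The second is an additional interaction among the phonons, located at the ends.

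We order the last operator symmetrically and regularize its self-contractions with the zeta function. The classical argument leaves the quadratic and constant parts of $V_5$ undetermined. In Appendix B we show that open–closed duality fixes them to be those of (4.3), up to a shift of $b_4$. We take (4.3) as the definition of $b_4$.

*Order six, for $d=3$.* The possible terms are proportional to $b_2^2$ or to $\sigma^{-3}$.

For the former we may set $1/\sigma=0$, which makes the theory Gaussian. A source coupled linearly to the normal derivative $\partial_\perp\phi$ shifts the boundary value of $\phi$. Writing (2.1) with an auxiliary field of this kind gives the boundary condition $\phi=-2b_2\,\partial_t^2\partial_\perp\phi$. The frequencies then obey $pR+2\arctan(2b_2p^3)=\pi n$. This reproduces $V_3$, and gives the second-order shift $48b_2^2p_n^5/R^2$.

For the latter we use two published results. First, phonon scattering in $d=3$ is elastic through order $\sigma^{-3}$, with phase [7]

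$$
2\delta=\frac{pp'}{\sigma}+\frac{64\gamma_3(pp')^3}{\sigma^3}.
$$

Second, the $T\bar T$-deformed free boson has this phase with $\gamma_3=0$, and its Dirichlet spectrum is exactly $E(N)$ [12].

To this order the two bulk actions thus differ, after field redefinitions, only by the operator $(\partial_+^2\phi)^2(\partial_-^2\phi)^2$. They cannot differ by a boundary term of even order. The level-preserving part of this operator is proportional to $R\,\big(\overline{\dot\chi^2}\big)^2$, hence to $I_3^2/R$. Its coefficient follows from the two-phonon energy shift $-2\delta/R$. Altogether,

$$
V_6=\frac{48b_2^2I_5}{R^2}-\frac{32\gamma_3I_3^2}{\sigma^3R}. \tag{4.4}
$$

*The boundary state.* Through sixth order $Y$ involves only $|B_2\rangle$ and $|B_3\rangle$ besides $|B_0\rangle$. We need only one property of them: each is a polynomial of degree at most two in the $a_n^\dagger$, acting on $|B_0\rangle$. For $|B_3\rangle$ this holds because it is computed in the Gaussian theory.

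The state $|B_2\rangle$ could contain a quartic term. Such a term would be of tree level, and would describe a deformation of the classical manifold of solutions with $X=0$ at $X^0=0$. However, if $v(t)$ is odd, then at $t=0$ the transverse field vanishes and $X^0$ equals its zero mode along the whole string. In our canonical variables this manifold is thus the same linear subspace as in the free theory, and the quartic term is absent.

Every $N_n$ is even in $|B_0\rangle$. Consequently, for any function $F$ of the occupation numbers, a term $a_m^\dagger\cdot a_n^\dagger|B_0\rangle$ with $m\ne n$ is orthogonal to $F|B_0\rangle$. Moreover $a_n^\dagger\cdot a_n^\dagger|B_0\rangle=-N_n|B_0\rangle$. It follows that

$$
2\,{\rm Re}\,\langle B_0|F|B_j\rangle=\langle B_0|F\,r_j|B_0\rangle,\qquad j=2,3, \tag{4.5}
$$

where $r_j$ is a constant plus a linear combination of the $N_n$.

## 5. Effects of the higher corrections on the Wilson loop

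Let $\langle\ \rangle$ denote the normalized expectation value in the Gaussian state $e^{-LI_1/2}|B_0\rangle$. Equations (3.3) and (4.5), together with $V_4|B_0\rangle=0$, give

$$
\frac{Y}{Z_0}=-L\langle V_3\rangle-L\Big\langle V_5+V_3\Big(r_2+\frac{LI_1^2}{2\sigma R}\Big)\Big\rangle-L\Big\langle V_6+V_3r_3-\frac L2V_3^2\Big\rangle+\dots \tag{5.1}
$$

The three terms have orders three, five and six. There is no term of order four.

The operators $r_2$ and $r_3$ are fixed by the lower orders of the Wilson loop, since

$$
w_2=\Big\langle r_2+\frac{LI_1^2}{2\sigma R}\Big\rangle,\qquad w_3=\langle r_3-LV_3\rangle,\qquad \langle N_n\rangle=\frac{Dq^n}{1-q^n}, \tag{5.2}
$$

and the functions $1$ and $q^n/(1-q^n)$ have linearly independent expansions.

The right side of (1.2) is manifestly symmetric. We now show that it has the form (3.3), with $Y$ given by (5.1). We use the sums $S_j=\sum_np_n^j\coth p_nL$, which are evaluated in Appendix A.

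*The Gaussian terms.* Set

$$
P_n=p_n+\frac{4(b_4p_n^5-b_2p_n^3)}{R}+\frac{48b_2^2p_n^5}{R^2},\qquad \psi_n=-4b_2P_n^3-4b_4P_n^5,
$$

and consider

$$
Z_G=R^{D/4}\langle B_0|e^{-\sum(LP_n+\psi_n)(N_n+D/2)}|B_0\rangle=R^{D/4}\prod_n\big[2\sinh(LP_n+\psi_n)\big]^{-D/2}.
$$

Through sixth order,

$$
LP_n+\psi_n=Lp_n-4b_2p_n^3\,\frac{L+R}R+4b_4p_n^5\,\frac{L-R}R+48b_2^2p_n^5\,\frac{L+R}{R^2},
$$

and therefore

$$
\log\frac{Z_G}{Z_0}=2Db_2\frac{L+R}{R}S_3-2Db_4\frac{L-R}{R}S_5-4Db_2^2\frac{L+R}{R^2}\big[6S_5+(L+R)\partial_LS_5\big].
$$

We insert (A.1) and use $(L\partial_L+R\partial_R)\mathcal E_6=-6\mathcal E_6$. The three terms become $F_3$, the $b_4$ term of $F_5$, and the $b_2^2$ term of $F_6$.

By (3.6), $UZ_G$ is a sum over Fock states with energies

$$
E(N)+V_3\Big(1-\frac{5I_1}{2\sigma R}\Big)+\frac{4b_4I_5}R+\frac{48b_2^2I_5}{R^2}+\dots
$$

This is $H$ without $V_4$ and without the last terms of (4.3) and (4.4). The weights of the states have relative corrections $r_2'=(D-4)I_1/8\sigma R$ and $r_3'=4b_2I_3$, both linear in the $N_n$.

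At orders two and three, $Y$ does not involve $r_2$ or $r_3$. So (3.4) already shows that the candidate gives the correct $w_2$ and $w_3$, and then (5.2) implies $r_j=r_j'$. Thus $UZ_G$ reproduces all of (5.1), except for the expectation values of the two omitted operators.

*The quartic boundary term.* For each transverse component the symmetrized contractions are

$$
\begin{aligned}
\langle\chi\chi\rangle&=\sum_n\frac{p_n}R\Big(\coth p_nL-\frac{\cos2p_nt}{\sinh p_nL}\Big),\qquad
\langle\chi\dot\chi\rangle=\sum_n\frac{p_n^2}R\,\frac{\sin2p_nt}{\sinh p_nL},\\
\langle\dot\chi\dot\chi\rangle&=\sum_n\frac{p_n^3}R\Big(\coth p_nL+\frac{\cos2p_nt}{\sinh p_nL}\Big).
\end{aligned}
$$

Wick's theorem gives $\langle\dot\chi^2\chi^2\rangle=D^2\langle\dot\chi\dot\chi\rangle\langle\chi\chi\rangle+2D\langle\chi\dot\chi\rangle^2$. Averaging over $t$, we find

$$
\begin{aligned}
-\frac{3b_2L}{2\sigma}\Big\langle\overline{\dot\chi^2\chi^2}\Big\rangle
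&=-\frac{3b_2L}{2\sigma R^2}\Big[D^2S_1S_3+\frac{D(D-2)}2\,\partial_LS_3\Big]\\
&=\frac{D\pi^4b_2L}{960\,\sigma R^6}\big[(5D-8)E_2E_4-4(D-2)E_6\big].
\end{aligned}\tag{5.3}
$$

By (A.3), the $b_2/\sigma$ term of $F_5$ equals (5.3) plus $R^{-5}$ times a $q$-series. This remainder only changes the weights $\rho_N$.

*The bulk term.* For $D=1$ the variance of $N_n$ is $1/(2\sinh^2p_nL)$, so that $\langle I_3^2\rangle=S_3^2/4-\partial_LS_5/2$. Hence

$$
\frac{32\gamma_3L}{\sigma^3R}\langle I_3^2\rangle=\frac{\gamma_3}{\sigma^3}\left[\frac{\pi^6LR}{1800}\,\mathcal E_4^2+\frac{4\pi^5}{63}L\partial_L\mathcal E_6\right]. \tag{5.4}
$$

The $\gamma_3$ term of $F_6$ differs from (5.4) by a multiple of $\mathcal E_6$, which again only changes the weights. The same is true of $U[Z_0F_4]$. The action of $U$ on (5.3) and (5.4), and the products of $F_3$ with $F_4$ and $F_5$, begin at order seven.

The candidate therefore has the correct $Y$, and we can apply (3.4) at $k=4,5,6$ in turn. At $k=4$ the space $M_4$ is spanned by $E_4$, so the ambiguity is absorbed in $\kappa$. At $k=5$ and $k=6$ there is no ambiguity. This establishes (1.2) and (1.3).

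*Explicit expressions.* Introduce

$$
x=\frac{\pi u}{24}E_2(iu),\qquad y=\frac{\pi}{24u}E_2(i/u),\qquad g=\Big(\frac{\pi u}{24}\Big)^2E_4(iu),\qquad h=\Big(\frac{\pi u}{24}\Big)^3E_6(iu),
$$

and write $UZ_0=Z_0\sum_{n\ge1}\mathcal L_n(u)\,(\sigma LR)^{1-n}$. The recursion (A.5) gives

$$
\mathcal L_2=2Dg-\tfrac12D(D-4)\,xy,
$$

which is the known two-loop term [15, 16]. At the next step it gives $w_4=\mathcal L_3/(\sigma LR)^2+\kappa\,\mathcal E_4$, with

$$
\frac{\mathcal L_3}{D}=6(D+24)g^2+16(D-12)(x-y)h+(D-8)(D-12)\Big[\frac{D-4}{8}x^2y^2-3xyg+\frac g{32}\Big]. \tag{5.5}
$$

The three-loop term is thus universal only up to a multiple of $\mathcal E_4$. Any symmetric sum over even Nambu–Goto levels must agree with (5.5) up to such a multiple. We have not made a term-by-term comparison with the ansatz of [16].

The fifth-order term of $\log Z$, namely $f_5=w_5-w_2w_3$, follows from (A.6) and (A.7):

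$$
\begin{aligned}
f_5=\frac{D\pi^5b_4}{126}(L-R)\,\mathcal E_6-\frac{D\pi^3b_2}{120\,\sigma}\Big\{&32\,\frac{L+R}{LR}\big[(10-D)xy-10g\big]\mathcal E_4+\frac\pi3(2D-5)\,\mathcal H\,\mathcal E_4\\
&+\frac\pi6\big[4(20-D)(L+R)(x-y)+(3D-10)(L-R)\big]\mathcal E_6\Big\}.
\end{aligned}\tag{5.6}
$$

For $d=3$ the sixth-order term is

$$
w_6=\frac{\mathcal L_4}{(\sigma LR)^3}-\frac{\kappa}{2\sigma Z_0}\,\partial_L\partial_R(Z_0\mathcal E_4)+\frac{F_3^2}2+F_6 .
$$

As $L\to\infty$, (5.6) corresponds to the term $-\big(D^2\pi^4b_2/360\sigma+D\pi^5b_4/126\big)R^{-6}$ in the static potential. This is the vacuum expectation value of (4.3), as it should be.

On a square one has $x=y=1/8$ and $E_6(i)=0$, so $b_4$ drops out. The boundary terms of $\log Z$ through fifth order are then

$$
w_3+f_5=\frac{D\pi^3b_2E_4(i)}{30L^3}\left[1+\frac{1}{\sigma L^2}\Big(\frac{5\pi^2}{18}E_4(i)-\frac{3D}4\Big)\right]. \tag{5.7}
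$$

With $E_4(i)\simeq1.4558$, the coefficient of $1/\sigma L^2$ is $3.24$ for $d=3$ and $2.49$ for $d=4$. For $\sigma L^2=10$ this changes the leading boundary term by about a third and a quarter, respectively.

## 6. Conclusions

We have extended the rectangular Wilson loop from third order to fifth order in any dimension, and to sixth order for $d=3$. There are no logarithmic corrections to these orders.

The couplings $b_2$, $b_4$ and $\gamma_3$ also appear in the static potential. Once they are measured there, the whole shape dependence of the loop to these orders has a single further parameter, the corner coupling $\kappa$. The next one appears at eighth order. Equation (5.7) offers a test of the Lorentz completion of the boundary action which does not involve $b_4$. We have not compared these predictions with lattice data.

The uniqueness property (3.4) holds at every order, but each new order needs new input. We have not computed the sixth order for $d>3$, which requires $V_6$ in that case. The seventh order requires $V_7$ and $|B_4\rangle$.

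## A. Useful formulae

For odd $j$ the Eisenstein series are

$$
E_{j+1}=1+\frac{2}{\zeta(-j)}\sum_{n\ge1}\frac{n^jq^n}{1-q^n},\qquad \zeta(-1)=-\frac1{12},\quad\zeta(-3)=\frac1{120},\quad\zeta(-5)=-\frac1{252}.
$$

Hence

$$
S_j=\pi^j\zeta(-j)\,R\,\mathcal E_{j+1},\qquad \langle I_j\rangle=\frac D2S_j . \tag{A.1}
$$

At $\tau=iu$, Ramanujan's identities read

$$
\partial_uE_2=-\frac\pi6(E_2^2-E_4),\qquad \partial_uE_4=-\frac{2\pi}3(E_2E_4-E_6),\qquad \partial_uE_6=-\pi(E_2E_6-E_4^2). \tag{A.2}
$$

The transformation $E_2(i/u)=6u/\pi-u^2E_2(iu)$ gives

$$
\mathcal H=\frac1R\Big[\frac6\pi+(1-u)E_2(iu)\Big],\qquad x+y=\frac14 . \tag{A.3}
$$

In the variables of Section 5, (A.2) becomes

$$
u\partial_ux=4(xy+g),\qquad u\partial_ug=16h-8(x-y)g,\qquad u\partial_uh=24g^2-12(x-y)h . \tag{A.4}
$$

One also has $L\partial_L\log Z_0=Dx$ and $R\partial_R\log Z_0=Dy$. Let $\nabla=u\partial_u+D(x-y)/2$. On a function $Z_0(LR)^{-m}f(u)$, the operator $LR\,\partial_L\partial_R$ then acts by $f\to[(m-D/8)^2-\nabla^2]f$. Therefore

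$$
\mathcal L_1=1,\qquad \mathcal L_{n+1}=\frac1{2n}\Big[\nabla^2-\Big(n-1-\frac D8\Big)^2\Big]\mathcal L_n . \tag{A.5}
$$

Finally, expanding (1.2) gives

$$
f_5=F_5-\frac1{2\sigma}\Big(\partial_L\partial_R+\frac{Dx}L\partial_R+\frac{Dy}R\partial_L\Big)F_3 . \tag{A.6}
$$

This is evaluated with $x/L+y/R=\pi\mathcal H/24$ and

$$
\begin{gathered}
\partial_L\mathcal E_4=-\frac{16x}L\mathcal E_4+\frac{2\pi R}3\mathcal E_6,\qquad \partial_R\mathcal E_4=-\frac{16y}R\mathcal E_4-\frac{2\pi L}3\mathcal E_6,\\
\partial_L\partial_R\mathcal E_4=\frac{320(xy-g)}{LR}\mathcal E_4+\frac{40\pi}3(x-y)\,\mathcal E_6 .
\end{gathered}\tag{A.7}
$$

## B. The quantum terms of order $b_2/\sigma$

Let $\mathcal P={\rm Tr}\,e^{-LH}$ be the Polyakov loop correlator without its area and perimeter factors. Its free value is $\mathcal P_0=\eta(iL/2R)^{-D}$. Its first boundary correction is $\mathcal P_3=-L\,{\rm Tr}(V_3e^{-LI_1})$, and we call the fifth-order term $\mathcal P_5$.

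Lüscher and Weisz [2] showed that Lorentz invariance implies the closed string representation

$$
e^{-\sigma LR}\,\mathcal P=\sum_n|v_n(L)|^2\,2R\Big(\frac{\tilde E_n}{2\pi R}\Big)^{\frac{D+1}2}K_{\frac{D-1}2}(\tilde E_nR). \tag{B.1}
$$

The closed string energies do not depend on the boundary couplings. They are $\tilde E=\sigma L+e-e^2/2\sigma L+\dots$, with $e=4\pi(\tilde N-D/24)/L$ and $\tilde N$ a non-negative integer. Expanding the Bessel function, each state contributes to $\mathcal P$ a function of $L$ times

$$
R^{-D/2}e^{-eR}\Big[1+\frac1{2\sigma L}\Big(Re^2+\frac{D(D-2)}{4R}\Big)+\dots\Big].
$$

Call a function *trivial* if it has the form $R^{-D/2}\sum_{\tilde N}c_{\tilde N}(L)\,e^{-eR}$, and write $\simeq$ for equality up to trivial functions. Both $\mathcal P_0$ and $\mathcal P_3$ are trivial. Set $\vartheta=R\partial_R+D/2$. On trivial functions, $R^{-1}\vartheta$ multiplies each term by $-e$, and $R^{-1}\vartheta(\vartheta-1)$ multiplies it by $Re^2$. Thus (B.1) requires

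$$
\mathcal P_5\simeq\frac1{2\sigma LR}\Big[\vartheta^2+\frac{D(D-2)}4\Big]\mathcal P_3 . \tag{B.2}
$$

We first check that (4.3) satisfies this condition. In the open channel,

$$
\mathcal P_5=-{\rm Tr}\Big[\Big(\frac{L^2I_1^2V_3}{2\sigma R}+LV_5\Big)e^{-LI_1}\Big].
$$

The $b_4$ term is proportional to $LR^{-6}E_6(iL/2R)\,\mathcal P_0$, which is trivial. In the terms containing $I_1$, we replace $I_1$ by $-\partial_L$ and use the fact that $\mathcal P_3/L$ is homogeneous of degree $-4$. They give

$$
\frac{L^2\partial_L^2+5L\partial_L}{2\sigma R}\,\frac{\mathcal P_3}L=\frac{R\partial_R(R\partial_R+4)}{2\sigma LR}\,\mathcal P_3\simeq\frac1{2\sigma LR}\Big[\vartheta^2+\frac{D^2}4-2D\Big]\mathcal P_3 . \tag{B.3}
$$

In the thermal state the symmetrized $\chi\dot\chi$ contraction vanishes, so $\langle\dot\chi^2\chi^2\rangle_{\rm th}=4\langle I_1\rangle_{\rm th}\langle I_3\rangle_{\rm th}/R^2$. Also $L\langle I_1\rangle_{\rm th}=\vartheta\mathcal P_0/\mathcal P_0-D/2$. The last term of (4.3) therefore contributes

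$$
-\frac{3\langle I_1\rangle_{\rm th}}{2\sigma R}\,\mathcal P_3\simeq\frac1{2\sigma LR}\,\frac{3D}2\,\mathcal P_3 . \tag{B.4}
$$

The sum of (B.3) and (B.4) is exactly (B.2). This is also an independent check of (4.2), because any other coefficient of $\overline{\dot\chi^2\chi^2}$ would violate the duality.

The true $V_5$ has the same quartic part as (4.3). By $O(D)$ invariance and level conservation, the difference has the form $\delta V=R^{-6}\big(h_0+\sum_nh_nN_n\big)$, where the coefficients may contain powers of $\log R$. Both operators satisfy (B.2), so $L\langle\delta V\rangle_{\rm th}\mathcal P_0$ is trivial.

It follows that $\langle\delta V\rangle_{\rm th}$ has both representations (3.5), with $k=6$ and $R$ replaced by $2R$. By the argument following (3.5), it contains no logarithms and is a multiple of $R^{-6}E_6(iL/2R)$. Comparing Lambert series gives $\delta V\propto I_5/R$. This is a shift of $b_4$, as claimed in Section 4.
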